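\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\up}[1]{^{(#1)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\stable}{\overset{st.}{\Longrightarrow}}
\newcommand{\BSS}{$\mathcal{BSS}$}

\title{Limit theorems for the realised covariation of a bivariate Brownian semistationary process with arbitrary volatility}
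\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fluctuations of the realised covariation of a bivariate Brownian semistationary process for all kernel exponents $\delta_1,\delta_2\in(-\frac12,\frac12)$ and all c\`adl\`ag volatilities, up to an explicit aliasing term. For $\delta_1+\delta_2<\frac12$ we deduce the central limit theorem for semimartingale volatility and for rough volatility models of any positive Hurst index, and we show that it can fail for a $\frac12$-H\"older volatility. For correlated components, it holds for every c\`adl\`ag volatility along a set of sampling frequencies of density one if and only if $|\delta_1+\delta_2|<\frac12$. Below this range we find the optimal H\"older exponent.
\end{abstract}

\section{Introduction}

A Brownian semistationary (\BSS) process is a moving average
\[
Y_t=\int_{-\infty}^t g(t-s)\sigma_s\,dW_s
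\]
in which a Brownian motion $W$ is modulated by a stochastic volatility $\sigma$. It was proposed as a model of turbulence by \citet{BNS} and has since been applied to energy prices \citep{BBV}. If $g(x)$ behaves like a power $x^{H-1/2}$ near the origin, with $H\in(0,1)\setminus\{\frac12\}$, then $Y$ is locally like a fractional Brownian motion and the limit theory for semimartingales does not apply.

Central limit theorems for the power variations of one such process were obtained by \citet{BCP} and \citet{CHPP}. For two components with kernel exponents $\delta_1,\delta_2$, \citet{GV} proved a stable central limit theorem for the realised covariation
\[
\sum_{i=1}^{\floor{nt}}\big(Y\up1_{i/n}-Y\up1_{(i-1)/n}\big)\big(Y\up2_{i/n}-Y\up2_{(i-1)/n}\big).
\]
Their theorem requires $\delta_1,\delta_2<\frac14$, together with a concentration condition which for the Gamma kernel forces $\delta_1,\delta_2<0$. The volatilities have to be measurable with respect to the underlying Gaussian process and H\"older continuous of order greater than $\frac12$. The result was extended to higher dimensions by \citet{PV} and to semicovariances by \citet{LPV}, under the same H\"older condition.

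The martingale method of \citet{Chong} brought semimartingale volatilities within reach; see also \citet{CDL} and \citet{CDM}. The last of these papers, which concerns mixed semimartingales, excludes rough volatility in the sense of \citet{GJR}, and its authors conjecture that their limit theorems for quadratic functionals remain valid in its presence. Rough coefficients have been handled for other statistics and models, namely for the stochastic heat equation by \citet{Chong2} and for functionals of spot volatility estimators by \citet{CHLRS}.

In this article we ask whether the realised covariation needs any regularity of the volatility. Put $\delta=\delta_1+\delta_2$. We split the error into a fluctuation term and an aliasing term, which measures the resonance between the volatility and the sampling grid, and we obtain the following results.
\begin{enumerate}
\item The fluctuation term has a limit for every c\`adl\`ag volatility. The limit is mixed Gaussian for $\delta\le\frac12$, with a logarithmic correction to the rate at $\delta=\frac12$, and of Rosenblatt type for $\delta>\frac12$ (Theorem \ref{T1}).
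\item The aliasing term vanishes for semimartingale volatilities and for the usual rough models, whatever their Hurst index. This gives the central limit theorem for all $\delta<\frac12$, under hypotheses implied by those of \citet{GV} (Theorem \ref{T2}).
\item The central limit theorem is false for general c\`adl\`ag volatility. Nevertheless, if $|\delta|<\frac12$, it holds for every c\`adl\`ag volatility outside a set of frequencies $n$ of density zero. If $\delta\le-\frac12$, this is so for volatilities of H\"older order greater than $-(1+2\delta)/4$. These conditions are optimal (Theorems \ref{T3} and \ref{T4}).
\end{enumerate}
The three regimes in the first item are classical for Gaussian sequences \citep{BM,DM}. For weighted variations and cross-variations driven by fractional Brownian motion they appear in \citet{NNT} and \citet{NZ}.

Our proofs start from the decomposition of a product of increments into an iterated It\^o integral and a compensator, as is usual for semimartingales \citep[Section 5.4]{JP}. We combine it with the Fourth Moment Theorem and with the blocking technique of \citet{BCP} and \citet{GV}. The aliasing term is treated in two ways. One is a mixingale argument in the spirit of \citet{McL} and of the stochastic sewing lemma of \citet{MP}. The other uses the Carleson--Hunt inequality and a sum over greatest common divisors, both familiar from the study of dilated functions \citep{ABS}.

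Section \ref{S2} describes the model and the assumptions, and Section \ref{S3} collects the tools we need. The results for the Gaussian core are stated in Section \ref{S4} and those for the \BSS\ process in Section \ref{S5}. After some concluding remarks in Section \ref{S6}, the proofs are given in Sections \ref{S7} and \ref{S8}.

\section{The setting}\label{S2}

Let $(\Omega,\F,(\F_t)_{t\in\R},\Prob)$ satisfy the usual conditions and fix a horizon $T\in\N$. Let $(W\up1,W\up2)$ be a bivariate $\F_t$-Brownian measure on $\R$ with standard components and correlation $\rho\in[-1,1]$. We set $\rho_{jl}=1$ if $j=l$ and $\rho_{jl}=\rho$ otherwise. For $j=1,2$, let $g_j\in L^2(\R)\setminus\{0\}$ vanish on $(-\infty,0]$, and let $\sigma\up j$ be adapted and c\`adl\`ag, with $\int g_j(t-s)^2(\sigma\up j_s)^2ds<\infty$ a.s.\ for $t\in[0,T]$. The \emph{Gaussian core} and the \emph{bivariate \BSS\ process} have components
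\[
G\up j_t=\int_{-\infty}^tg_j(t-s)\,dW\up j_s,\qquad
Y\up j_t=\int_{-\infty}^tg_j(t-s)\sigma\up j_s\,dW\up j_s .
\]
No restriction is placed on the dependence between the volatilities and the noise. We write
\[
c=\sigma\up1\sigma\up2 .
\]
Throughout, $n\ge2$, and $C$ is a constant which does not depend on $n$ and may change from line to line. We use $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$ and $\norm\cdot$ for $L^2$-norms with respect to Lebesgue measure.

\subsection{Discrete observations and scaling factor}

Let $\Delta^n_iY=Y_{i/n}-Y_{(i-1)/n}$ and $\tau_{j,n}=\norm{\Delta^n_1G\up j}_2$. Define
\[
\phi_{j,n}(x)=\frac{g_j(x/n)-g_j((x-1)/n)}{\sqrt n\,\tau_{j,n}},\qquad
h\up j_i(s)=h\up{j,n}_i(s)=\sqrt n\,\phi_{j,n}(i-ns).
\]
Then $\norm{\phi_{j,n}}=1$, $h\up j_i$ vanishes on $[i/n,\infty)$, and $\Delta^n_iY\up j/\tau_{j,n}=\int h\up j_i\sigma\up jdW\up j$. The correlation of $\Delta^n_iG\up j$ and $\Delta^n_{i+k}G\up l$ is
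\[
r^n_{jl}(k)=\rho_{jl}\int\phi_{j,n}(x)\phi_{l,n}(x+k)\,dx,\qquad k\in\Z .
\]
We put $\mu_n=r^n_{12}(0)$ and study the scaled realised covariation
\[
V^n_t=\sum_{i=1}^{\floor{nt}}\frac{\Delta^n_iY\up1}{\tau_{1,n}}\,\frac{\Delta^n_iY\up2}{\tau_{2,n}} .
\]

\subsection{Technical assumptions}

Our first assumption is a general one, and asks only for upper bounds and for convergence of the correlations.

\begin{assumption}\label{AK}
The limits $r_{jl}(k)=\lim_nr^n_{jl}(k)$ exist. There are $d_1,d_2>0$ with $d:=d_1+d_2<\frac12$ such that, for $j,l\in\{1,2\}$,
\begin{align}
&|r^n_{jl}(k)|\le C(1+|k|)^{d_j+d_l-1}\quad\text{for }|k|\le nT,\tag{K1}\label{K1}\\
&\sum_{i=1}^{nT}\int_i^\infty\phi_{j,n}(x)^2\,dx\le Cn^{2d_j},\tag{K2}\label{K2}\\
&n^{-2d_j}\sum_{i=1}^{nT}\int_{-\infty}^0\big(h\up j_i(s)\sigma\up j_s\big)^2ds\quad\text{is bounded in probability.}\tag{K3}\label{K3}
\end{align}
\end{assumption}

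Condition \eqref{K3} involves only the volatility before time $0$. It follows from \eqref{K2} when $\sup_{s\le0}\norm{\sigma\up j_s}_2<\infty$. For the finer results we use kernels of power type.

\begin{assumption}\label{AP}
For $j=1,2$ and $x>0$ we have $g_j(x)=x^{\delta_j}f_j(x)$, where $\delta_j\in(-\frac12,\frac12)$, $f_j\in C^1([0,\infty))$ and $f_j(0)=1$. For some $b>0$, $|g_j'|$ is non-increasing and square integrable on $[b,\infty)$, and $\int_{-\infty}^{-b}(g_j'(-s)\sigma\up j_s)^2ds<\infty$ a.s. We write $\delta=\delta_1+\delta_2$.
\end{assumption}

\begin{example}
The Gamma kernels $g_j(x)=x^{\delta_j}e^{-\lambda_jx}$, $\lambda_j>0$, satisfy Assumption \ref{AP} for all $\delta_j\in(-\frac12,\frac12)$ whenever $\sup_{s\le0}\norm{\sigma\up j_s}_2<\infty$.
\end{example}

\begin{lemma}\label{Lass}
\begin{enumerate}
\item[(a)] The hypotheses of the central limit theorem of \citet[Theorem 5.5]{GV} imply Assumption \ref{AK}.
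\item[(b)] Let Assumption \ref{AP} hold. Then $n^{\delta_j+1/2}\tau_{j,n}\to\kappa_j$, where $\kappa_j$ is the $L^2$-norm of $x\mapsto x_+^{\delta_j}-(x-1)_+^{\delta_j}$. If $\delta<\frac12$, Assumption \ref{AK} holds. If $\delta\ge\frac12$, then \eqref{K1}--\eqref{K3} hold with $d_j=\delta_j$.
\end{enumerate}
\end{lemma}

Whenever exponents $d_1,d_2\in(0,\frac12)$ are given, we set $d=d_1+d_2$ and
\[
a_n=\sqrt n\ \text{ if }d<\tfrac12,\qquad a_n=\sqrt{n\log n}\ \text{ if }d=\tfrac12,\qquad a_n=n^d\ \text{ if }d>\tfrac12 .
\]

\section{The Fourth Moment Theorem and two maximal inequalities}\label{S3}

The first tool is the multivariate form of the theorem of \citet{NuP}; see \citet[Theorems 5.2.7 and 6.2.3]{NP}, also for the notation.

\begin{theorem}[Fourth Moment Theorem]\label{FMT}
Let $F_n$ be random vectors of fixed dimension, each component of which lies either in the first Wiener chaos for all $n$ or in the second for all $n$. Suppose that their covariance matrices converge, and that $\norm{f_n\otimes_1f_n}\to0$ for each component of the form $I_2(f_n)$. Then $F_n$ converges in law to the centred Gaussian vector with the limiting covariance matrix.
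\end{theorem}

The second is due to \citet{Car} and \citet{Hunt}. For the version on the line, see \citet[Section 6.1]{Gra}.

\begin{theorem}[Carleson--Hunt]\label{CH}
For $f\in L^2([0,T])$ let $f^*(x)=\sup_{t\le T}|\int_0^tf(s)e^{2\pi\mathrm ixs}ds|$. Then $\int_\R f^*(x)^2dx\le C\norm f^2$.
\end{theorem}

Every $C^1$ function $F$ satisfies $|F(m)|\le\int_m^{m+1}(|F|+|F'|)$. Applying the theorem to $f(s)$ and to $sf(s)$, we therefore obtain the discrete inequality
\begin{equation}\label{dCH}
\sum_{m\ge1}f^*(m)^2\le C\norm f^2 .
\end{equation}
The last tool is the usual chaining bound.

\begin{lemma}\label{chain}
Let $p\ge1$, $\eta>0$, and suppose that $\E|\sum_{i\in I}\xi_i|^p\le|I|^\eta\sum_{i\in I}w_i$ for all intervals $I\subset\{1,\dots,m\}$. Then $\E\max_{k\le m}|\sum_{i\le k}\xi_i|^p\le C_{p,\eta}\,m^\eta\sum_{i\le m}w_i$.
\end{lemma}
\begin{proof}
Each initial segment is a union of dyadic blocks of distinct lengths. The largest of the sums over blocks of length $2^l$ has $L^p$-norm at most $(2^{l\eta}\sum w_i)^{1/p}$. Now add these bounds over $2^l\le m$.
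\end{proof}

\section{A central limit theorem for the Gaussian core}\label{S4}

We say that $X^n$ converges \emph{stably} to $X$, and write $X^n\stable X$, if $\E[\xi F(X^n)]\to\E[\xi F(X)]$ for all bounded $\F$-measurable $\xi$ and all bounded continuous $F$. Processes are viewed in the Skorokhod space $\mathcal D[0,T]$. From now on $B$ is a Brownian motion independent of $\F$, defined on an extension of the probability space. Let
\[
Z^n_t=\sum_{i=1}^{\floor{nt}}\Big(\frac{\Delta^n_iG\up1}{\tau_{1,n}}\,\frac{\Delta^n_iG\up2}{\tau_{2,n}}-\mu_n\Big).
\]
Under Assumption \ref{AK} we define
\begin{equation}\label{beta}
\beta=\sum_{k\in\Z}\big(r_{11}(k)r_{22}(k)+r_{12}(k)r_{21}(k)\big).
\end{equation}
Under Assumption \ref{AP} with $\delta\ge\frac12$ both $\delta_j$ are positive. With $\mathrm B$ denoting the Beta function, we then define
\[
\beta_*=\Big(\frac{\delta_1\delta_2}{\kappa_1\kappa_2}\Big)^2\Big(\mathrm B(\delta_1,1-2\delta_1)\mathrm B(\delta_2,1-2\delta_2)+\rho^2\,\mathrm B(\delta_1,1-\delta)\mathrm B(\delta_2,1-\delta)\Big)>0 .
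\]

\begin{proposition}\label{core}
Let Assumption \ref{AK} hold, or let Assumption \ref{AP} hold with $\delta=\frac12$ and put $\beta=2\beta_*$. Then the finite dimensional distributions of $Z^n/a_n$ converge stably to those of $\sqrt\beta B$.
\end{proposition}

\begin{remark}
In the formula for $\beta$ displayed by \citet{GV}, the cross term is written as $r_{12}(k)^2$. Their variance computation, like ours, gives the product $r_{12}(k)r_{21}(k)$, and the two differ in general when $\delta_1\ne\delta_2$.
\end{remark}

\section{Limit theorems for the Brownian semistationary process}\label{S5}

The statement that we are interested in is
\begin{equation}\label{CLT}
\Big(\frac1{\sqrt n}V^n_t-\sqrt n\,\mu_n\int_0^tc_s\,ds\Big)_{t\in[0,T]}\stable\Big(\sqrt\beta\int_0^tc_s\,dB_s\Big)_{t\in[0,T]} .
\end{equation}
Introduce the $1$-periodic functions
\[
\Psi_n(x)=\sum_{k\in\Z}\phi_{1,n}(x+k)\phi_{2,n}(x+k),\qquad\bar\Psi_n=\Psi_n-\int_0^1\Psi_n(x)\,dx .
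\]
We have $\int_0^1|\Psi_n|\le1$ and $\rho\int_0^1\Psi_n=\mu_n$. With $t_n=\floor{nt}/n$, define the \emph{fluctuation term} and the \emph{aliasing term} by
\[
M^n_t=V^n_t-\rho n\int_0^{t_n}c_s\Psi_n(-ns)\,ds,\qquad A^n_t=\sqrt n\int_0^{t_n}c_s\bar\Psi_n(-ns)\,ds .
\]
Then, pathwise and uniformly in $t\le T$,
\begin{equation}\label{dec}
V^n_t-n\mu_n\int_0^tc_s\,ds=M^n_t+\rho\sqrt n\,A^n_t+O(1).
\end{equation}

\subsection{The fluctuation term}

\begin{theorem}\label{T1}
The following hold for arbitrary adapted c\`adl\`ag volatilities.
\begin{enumerate}
\item[(i)] Under Assumption \ref{AK}, $M^n/\sqrt n\stable\sqrt\beta\int_0^\cdot c_s\,dB_s$.
\item[(ii)] Under Assumption \ref{AP} with $\delta=\frac12$, $M^n/\sqrt{n\log n}\stable\sqrt{2\beta_*}\int_0^\cdot c_s\,dB_s$.
\item[(iii)] Under Assumption \ref{AP} with $\delta>\frac12$, put $\dot Y\up{j,\eps}_v=\int_{-\infty}^{v-\eps}g_j'(v-s)\sigma\up j_sdW\up j_s$ and
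\[
\mathcal R^\eps_t=\int_0^t\Big(\dot Y\up{1,\eps}_v\dot Y\up{2,\eps}_v-\rho\,c_v\int_\eps^\infty g_1'(x)g_2'(x)\,dx\Big)dv .
\]
Then $\mathcal R=\lim_{\eps\to0}\mathcal R^\eps$ exists and $n^{-\delta}M^n\to\mathcal R/(\kappa_1\kappa_2)$, both uniformly on $[0,T]$ in probability. If $\sigma\up1=\sigma\up2=1$, then for all small $t>0$ the variable $\mathcal R_t$ is a non-zero element of the second Wiener chaos.
\end{enumerate}
\end{theorem}

If $\rho=0$, then by \eqref{dec} the convergence \eqref{CLT} holds under Assumption \ref{AK} alone. In general it remains to study $A^n$.

\subsection{The central limit theorem}

\begin{assumption}\label{AV}
For every $\eps>0$, outside an event of probability at most $\eps$, the process $c$ coincides on $[0,T]$ with a sum $c'+c''$. Here $c'$ has paths of finite $p$-variation for some $p<2$, while $c''$ is adapted and c\`adl\`ag, $\E\sup_{t\le T}|c''_t|^2<\infty$, and for some $\theta>\frac12$
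\begin{equation}\label{mix}
\big\|\E[c''_t-c''_s\mid\F_v]\big\|_2\le C\Big(\frac{t-s}{t-v}\Big)^\theta,\qquad0\le v\le s<t\le T .
\end{equation}
\end{assumption}

Condition \eqref{mix} is a requirement on the forecasts of $c''$. It prescribes no modulus of continuity for the paths.

\begin{theorem}[Central limit theorem]\label{T2}
Under Assumption \ref{AV}, $\sup_{t\le T}|A^n_t|\to0$ in probability. Consequently \eqref{CLT} holds under Assumptions \ref{AK} and \ref{AV}.
\end{theorem}

\begin{proposition}\label{models}
Let $W'$ be an $\F_t$-Brownian motion of any dimension, possibly correlated with $W\up1$ and $W\up2$. Let $k$ be a matrix-valued $C^1$ function on $(0,T]$ with $|k(x)|+x|k'(x)|\le Cx^{H-1/2}$ for some $H\in(0,\frac12)$. Assumption \ref{AV} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $c$ is H\"older continuous of order greater than $\frac12$, or $c$ is a semimartingale.
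\item[(b)] $c_t=F(X_t)$, where $F\in C^2(\R^m)$ and $X_t=\Lambda_t+\int_0^tk(t-u)\,dW'_u$. Here $\Lambda$ is a continuous $\F_0$-measurable process with $\norm{\Lambda_t-\Lambda_s}_2\le C(t-s)/t$ for $s<t$.
\item[(c)] $c_t=c_0+\int_0^tk(t-u)(b_u\,du+\varsigma_u\,dW'_u)$, with $(b_u)$ and $(\varsigma_u)$ predictable and locally bounded.
\end{enumerate}
\end{proposition}

By Lemma \ref{Lass}(a) and case (a), Theorem \ref{T2} contains the theorem of \citet{GV}. Case (b) covers volatilities which are smooth functions of fractional Brownian motions, as well as the rough Bergomi model, with arbitrarily small and possibly different Hurst indices. Case (c) covers a common volatility of rough Heston type.

\subsection{Almost all sampling frequencies}

A set $\mathcal N\subset\N$ has \emph{density one} if $|\mathcal N\cap[1,N]|/N\to1$. For $\delta\le-\frac12$ put
\[
\alpha_*=-\frac{1+2\delta}4\in\Big[0,\frac14\Big).
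\]

\begin{theorem}\label{T3}
Let Assumption \ref{AP} hold. If $\delta\le-\frac12$, assume also that $c$ is H\"older continuous on $[0,T]$ of some order $\alpha>\alpha_*$. Then there is a deterministic set $\mathcal N$ of density one along which $\sup_{t\le T}|A^n_t|\to0$ in probability. In particular, if $\delta<\frac12$, then \eqref{CLT} holds as $n\to\infty$ in $\mathcal N$.
\end{theorem}

The set $\mathcal N$ may depend on the kernels and on the law of $c$. In the situation of Theorem \ref{T2} or \ref{T3}, identity \eqref{dec} also allows us to replace $M^n_t$ by $V^n_t-n\mu_n\int_0^tc_s\,ds$ in parts (ii) and (iii) of Theorem \ref{T1}, along $\N$ or $\mathcal N$ respectively.

\begin{theorem}[Optimality]\label{T4}
Let the kernels be as in Assumption \ref{AP}, with $\delta<\frac12$ and $(\delta_1,\delta_2)\ne(0,0)$, and let $\rho\ne0$.
\begin{enumerate}
\item[(i)] There is a bounded deterministic volatility $\sigma\up1=\sigma\up2\ge1$, H\"older continuous of order $\frac12$, for which \eqref{CLT} fails.
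\item[(ii)] If $\delta\le-\frac12$, there is a bounded deterministic volatility $\sigma\up1=\sigma\up2\ge1$, continuous and, if $\alpha_*>0$, H\"older continuous of order $\alpha_*$, for which \eqref{CLT} fails along every set of density one.
\end{enumerate}
\end{theorem}

The first example satisfies \eqref{mix} with $\theta=\frac12$ and has finite $2$-variation, so neither exponent in Assumption \ref{AV} can be improved. For $\delta\ge\frac12$ and constant volatility, Theorem \ref{T1} shows that the left-hand side of \eqref{CLT} is not tight along any subsequence. We have thus arrived at the following dichotomy for kernels of power type and $\rho\neq0$: \emph{every c\`adl\`ag volatility satisfies \eqref{CLT} along some set of density one if and only if $|\delta_1+\delta_2|<\frac12$.}

\section{Conclusion}\label{S6}

The regularity of the volatility affects the realised covariation only through the aliasing term. This term is negligible for the standard semimartingale and rough volatility models. For kernels of power type we have found the exact H\"older exponents that make it negligible for all frequencies and for almost all frequencies.

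Some questions remain. Assumption \ref{AV} is sufficient, and we do not claim that it is necessary. We have not verified it for nonlinear functions of solutions of general stochastic Volterra equations, although Theorem \ref{T3} can be applied to these. The results for $\delta\ge\frac12$ and Theorems \ref{T3} and \ref{T4} do not allow unbounded slowly varying factors in the kernels. Finally, our method is specific to quadratic functionals.

\section{Proofs for the Gaussian core}\label{S7}

\subsection{Proof of Lemma \ref{Lass}}

\emph{Part (a).} We use the numbering of the arXiv version of \citet{GV}. There $\delta_j<\frac14$, so we can take $d_j=\max(\delta_j,0)+\eta$ with $1/\eta$ a large integer. Their Theorem 4.1 states that the correlations converge and that $|r^n_{jl}(k)|\le C(1+|k|)^{\delta_j+\delta_l-1+\eta}$. This gives \eqref{K1}.

Their Assumption 5.2 gives $\int_{1+n^y}^\infty\phi_{j,n}^2=O(n^{-y})$ for every $y\in(0,1)$. Split the sum in \eqref{K2} at the points $1+n^y$, $y=\eta,2\eta,\dots,1-\eta$. Each piece is $O(n^\eta)$, which proves \eqref{K2}.

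In \eqref{K3}, the contribution of $[-b,0]$ is controlled by \eqref{K2}, because $\sigma\up j$ is pathwise bounded there. By their Assumption 2.1, $|g_j'|$ is non-increasing on some $[b,\infty)$, and so $g_j'$ has constant sign there. Let $i\le nT$ and $m=\lceil n/i\rceil$. For $x\ge b$, the average of $|g_j'|$ over $[x+\frac{i-1}n,x+\frac in]$ is at most its average over $[x,x+\frac1m]$. Hence
\[
|h\up{j,n}_i(s)|\le\frac{m\tau_{j,m}}{n\tau_{j,n}}\,|h\up{j,m}_1(s)|,\qquad s\le-b .
\]
By their Assumption 5.1, $\E\int_{-\infty}^0(h_1\up{j,m}\sigma\up j)^2ds$ is bounded in $m$. By their Assumption 2.2, $\tau_{j,n}^2$ is regularly varying with index $-2\delta_j-1$. Potter's bound therefore yields $\E\int_{-\infty}^{-b}(h_i\up{j,n}\sigma\up j)^2ds\le Ci^{2d_j-1}$, and \eqref{K3} follows.

\medskip\noindent\emph{Part (b).} Let $q_{j,n}(x)=n^{\delta_j}g_j(x/n)$, which equals $x^{\delta_j}f_j(x/n)$ for $x>0$, and let $e_{j,n}(x)=\sup_{y\ge x}|q_{j,n}'(y)|$. We have $|g_j'(x)|\le Cx^{\delta_j-1}$ on bounded intervals, and $|g_j'|$ is monotone and square integrable beyond $b$. It follows that
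\begin{equation}\label{env}
e_{j,n}(x)\le Cx^{\delta_j-1},\qquad\int_x^\infty e_{j,n}^2\le Cx^{2\delta_j-1},\qquad0<x\le2nT .
\end{equation}
Thus $q_{j,n}(x)-q_{j,n}(x-1)$ converges to $x_+^{\delta_j}-(x-1)_+^{\delta_j}$ in $L^2(\R)$, by dominated convergence on bounded intervals and by \eqref{env} in the tail. Its norm is $n^{\delta_j+1/2}\tau_{j,n}$. This proves the claim about $\tau_{j,n}$, the convergence of $\phi_{j,n}$ in $L^2(\R)$, and that of the correlations.

For any $d_j\in(0,\frac12)$ with $d_j\ge\delta_j$, \eqref{env} gives
\begin{equation}\label{phi}
\norm{\phi_{j,n}}\le C,\qquad|\phi_{j,n}(x)|\le Cx^{d_j-1}\quad(2\le x\le2nT),\qquad\int_{nT}^\infty\phi_{j,n}^2\le Cn^{2d_j-1}.
\end{equation}
These bounds imply \eqref{K2} at once. They also imply \eqref{K1}: for $2\le k\le nT$, splitting the integral at $2$ and $nT$, we get
\[
\int|\phi_{j,n}(x)\phi_{l,n}(x+k)|\,dx\le Ck^{d_l-1}+C\int_0^\infty x^{d_j-1}(x+k)^{d_l-1}dx+Cn^{d_j+d_l-1}\le Ck^{d_j+d_l-1},
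\]
and $r^n_{jl}(-k)=r^n_{lj}(k)$. For \eqref{K3}, use \eqref{K2} on $[-b,0]$ and the bound $|h_i\up j(s)|\le Cn^{d_j-1/2}|g_j'(-s)|$ for $s\le-b$. Finally, if $\delta<\frac12$ then $\max(\delta_1,0)+\max(\delta_2,0)<\frac12$, so we can choose $d_1+d_2<\frac12$.\qed

\subsection{Bounds on the kernels}

For an interval $I\subset\{1,\dots,nT\}$ let $K_I(s,u)=\sum_{i\in I}h_i\up1(s)h_i\up2(u)$.

\begin{lemma}\label{op}
Suppose that \eqref{K1} holds for $j=l$, with $d_1,d_2\in(0,\frac12)$. Then, for all real $x_i$,
\[
\Big\|\sum_{i\in I}x_ih_i\up j\Big\|^2\le C|I|^{2d_j}\sum_{i\in I}x_i^2,\qquad
\norm{K_I}^2\le Ca_n^2\frac{|I|}n,\qquad\norm{K_I}_{\rm op}\le Cn^d ,
\]
where $\norm{\cdot}_{\rm op}$ is the norm of the associated integral operator on $L^2(\R)$.
\end{lemma}
\begin{proof}
The first bound holds because the Gram matrix $(r^n_{jj}(i-i'))_{i,i'\in I}$ has absolute row sums at most $C|I|^{2d_j}$. Next,
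\[
\norm{K_I}^2=\sum_{i,i'\in I}r^n_{11}(i-i')r^n_{22}(i-i')\le C|I|\sum_{k=1}^{nT}k^{2d-2}\le Ca_n^2|I|/n .
\]
The operator with kernel $K_I$ is $S_1S_2^*$, where $S_jx=\sum_{i\in I}x_ih_i\up j$. So the third bound follows from the first.
\end{proof}

\subsection{Limiting variance}

Put $\Gamma_n(k)=r^n_{11}(k)r^n_{22}(k)+r^n_{12}(k)r^n_{21}(k)$. The sum of $m$ consecutive terms of $Z^n$ has variance
\[
v_n(m)=\sum_{|k|<m}(m-|k|)\Gamma_n(k),\qquad\text{where }|\Gamma_n(k)|\le C(1+|k|)^{2d-2}.
\]
Let $m\le nT$ and $m/n\to t>0$. Under Assumption \ref{AK}, dominated convergence gives $v_n(m)/n\to\beta t$.

Now let Assumption \ref{AP} hold with $\delta\ge\frac12$, and let $k\to\infty$, $k/n\to0$. Locally uniformly in $y>0$ we have $k^{1-\delta_j}\phi_{j,n}(ky)\to\delta_jy^{\delta_j-1}/\kappa_j$. Substitute $x=ky$ in the integral defining $k^{1-\delta_j-\delta_l}r^n_{jl}(k)$. By \eqref{phi} with $d_j=\delta_j$, the regions $y<\eps$ and $y>1/\eps$ contribute at most $C(k^{-\delta_j}+\eps^{\delta_j}+\eps^{1-\delta_j-\delta_l})$. Hence
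\[
k^{1-\delta_j-\delta_l}r^n_{jl}(k)\to\rho_{jl}\frac{\delta_j\delta_l}{\kappa_j\kappa_l}\mathrm B(\delta_j,1-\delta_j-\delta_l),\qquad k^{2-2\delta}\Gamma_n(k)\to\beta_* .
\]
For a fixed large $R$, we split the sum $v_n(m)$ according to whether $R\le|k|\le n/R$. If $\delta=\frac12$, the remaining values of $k$ contribute $O(n)$, and letting $R\to\infty$ after $n$ we find $v_n(m)/(n\log n)\to2\beta_*t$. If $\delta>\frac12$ and $t<1/R$, they again contribute $O(n)$, so that
\begin{equation}\label{nondeg}
\liminf_{n\to\infty}n^{-2\delta}v_n(\floor{nt})>0\quad\text{for all small }t>0 .
\end{equation}

\subsection{Proof of Proposition \ref{core}}

By stationarity and polarisation, the previous subsection shows that $\E[Z^n_sZ^n_t]/a_n^2\to\beta\min(s,t)$. Realise $\int f\,dW\up j$ as the value at $fe_j$ of an isonormal process, where $e_1,e_2$ are unit vectors with inner product $\rho$. Then $Z^n_t=I_2(f_n)$, where $f_n$ is the symmetrisation of $\sum_{i\le nt}(h_i\up1e_1)\otimes(h_i\up2e_2)$. Since $d\le\frac12$, Lemma \ref{op} gives
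\[
\norm{f_n\otimes_1f_n}\le\norm{f_n}_{\rm op}\norm{f_n}\le Cn^da_n=o(a_n^2).
\]
We apply Theorem \ref{FMT} to finitely many values of $Z^n/a_n$ together with finitely many fixed Wiener integrals. The two families are uncorrelated, so they are independent in the limit. By density, this proves stable convergence for all bounded test variables $\xi$ that are measurable with respect to $\mathscr G=\sigma(W\up1,W\up2)$. As $Z^n$ is $\mathscr G$-measurable, a general $\xi$ can be replaced by $\E[\xi\mid\mathscr G]$.\qed

\section{Proofs for the Brownian semistationary process}\label{S8}

\subsection{Reduction to an iterated integral}

For a finite sum $K(s,u)$ of products of $L^2$ functions, put
\[
J(K)=\int_0^T\!\Big(\int_0^sK(s,u)\sigma\up2_udW\up2_u\Big)\sigma\up1_sdW\up1_s+\int_0^T\!\Big(\int_0^uK(s,u)\sigma\up1_sdW\up1_s\Big)\sigma\up2_udW\up2_u .
\]
The inequalities of Burkholder--Davis--Gundy, Minkowski and H\"older give, for $p\ge2$,
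\begin{equation}\label{BDG}
\norm{J(K)}_p^2\le C_p\int_0^T\!\!\int_0^TK(s,u)^2\,\norm{\sigma\up1_s}_{2p}^2\,\norm{\sigma\up2_u}_{2p}^2\,ds\,du .
\end{equation}
We write $J^n_t=J(K_{\{1,\dots,\floor{nt}\}})$.

\begin{lemma}\label{red}
Let $d_1,d_2\in(0,\frac12)$, and let \eqref{K1} for $j=l$ and \eqref{K2} hold. Suppose that $|\sigma\up j|\le R$ on $[0,T]$ and that the quantities in \eqref{K3} are at most $R$. Then
\[
\E\sup_{t\le T}|M^n_t-J^n_t|\le Cn^d,\qquad\E|J(K_I)|^4\le Ca_n^4\Big(\frac{|I|}n\Big)^2,\qquad\E\sup_{t\le T}|M^n_t|\le Ca_n .
\]
The constants depend only on $R$, $T$, $d_1$, $d_2$ and the constants in \eqref{K1} and \eqref{K2}.
\end{lemma}

\begin{proof}
Write $\int h_i\up j\sigma\up jdW\up j=U_i\up j+X_i\up j$, where $U_i\up j$ is the integral over $(-\infty,0]$. Then $\sum_i\E(U_i\up j)^2\le Rn^{2d_j}$, and so $\E\sum_i|U_i\up1U_i\up2|\le Rn^d$. Since $U_i\up1$ is $\F_0$-measurable, the It\^o isometry and Lemma \ref{op} give
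\[
\E\Big(\sum_{i\in I}U_i\up1X_i\up2\Big)^2\le R^2\,\E\Big\|\sum_{i\in I}U_i\up1h_i\up2\Big\|^2\le C|I|^{2d_2}\sum_{i\in I}\E(U_i\up1)^2 .
\]
By Lemma \ref{chain}, the maximal partial sum of $U_i\up1X_i\up2$ has $L^2$-norm at most $Cn^d$. The same holds for $X_i\up1U_i\up2$.

With $m=\floor{nt}$, It\^o's product formula reads
\[
\sum_{i=1}^mX_i\up1X_i\up2=J^n_t+\rho\sum_{i=1}^m\int_0^{m/n}h_i\up1h_i\up2c\,ds .
\]
For $s>0$ we have $n\Psi_n(-ns)=\sum_{i\ge1}h_i\up1(s)h_i\up2(s)$. Hence the last term differs from the centring in $M^n_t$ by at most
\[
R^2\sum_{i>m}\int_{i-m}^i|\phi_{1,n}\phi_{2,n}|\,dx=R^2\sum_{k=1}^m\int_k^\infty|\phi_{1,n}\phi_{2,n}|\,dx\le Cn^d,
\]
by the Cauchy--Schwarz inequality and \eqref{K2}. This proves the first bound. The second follows from \eqref{BDG} and Lemma \ref{op}. The third follows from the first two and Lemma \ref{chain}, because $n^d\le Ca_n$.
\end{proof}

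The proof uses neither the normalisation $\norm{\phi_{j,n}}=1$ nor the expression of $\phi_{j,n}$ in terms of $g_j$. It applies to any functions $\phi_{j,n}$ that vanish on $(-\infty,0]$ and satisfy the stated bounds.

\subsection{Proof of Theorem \ref{T1}(i) and (ii)}

In both cases \eqref{K1}--\eqref{K3} hold and $n^d=o(a_n)$. Truncate $\sigma\up j$ at $\pm R$ on $[0,T]$. On $(-\infty,0)$, replace it by zero from the time at which the running integral in \eqref{K3} reaches $R$. For large $R$, this changes $M^n$ only on an event of small probability, uniformly in $n$. The modification on $(-\infty,0)$ depends on $n$, but it does not enter $J^n$. By Lemma \ref{red} it is thus enough to prove that $J^n/a_n\stable\sqrt\beta\int_0^\cdot c_s\,dB_s$ for bounded volatilities.

\emph{Tightness.} For $r\le s\le t$, Lemma \ref{red} gives $\E[(J^n_t-J^n_s)^2(J^n_s-J^n_r)^2]\le Ca_n^4(t-r)^2$; note that one factor vanishes if $t-r<1/n$. By \citet[Theorem 13.5]{Bil} it remains to prove stable convergence of the finite dimensional distributions.

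\emph{Blocking.} Take a partition $0=s_0<\dots<s_L=T$ which contains the times in question. Let $I_l=\{i:\floor{ns_{l-1}}<i\le\floor{ns_l}\}$, and let $\tilde K_l$ be the restriction of $K_{I_l}$ to $(s_{l-1},s_l]^2$. The kernel $K_{I_l}$ vanishes if one of its arguments exceeds $s_l$. By Lemma \ref{op} and \eqref{K2},
\[
\int_{-\infty}^{s_{l-1}}\!\int K_{I_l}(s,u)^2\,du\,ds\le Cn^{2d_2}\sum_{i\in I_l}\int_{i-ns_{l-1}}^\infty\phi_{1,n}^2\le Cn^{2d},
\]
and similarly with the arguments exchanged. Hence $\norm{K_{I_l}-\tilde K_l}\le Cn^d$. If $J_1$ denotes the functional $J$ with unit volatilities, it follows that, in $L^2(\Omega)$,
\begin{equation}\label{block}
J^n_{s_l}-J^n_{s_{l-1}}=J(\tilde K_l)+O(n^d),\qquad Z^n_{s_l}-Z^n_{s_{l-1}}=J_1(\tilde K_l)+O(n^d).
\end{equation}
The variables $D_l=J(\tilde K_l)-c_{s_{l-1}}J_1(\tilde K_l)$ are martingale differences. Put
\[
\omega_l=\sum_{j=1}^2\Big\|\sup_{s_{l-1}\le s\le s_l}|\sigma\up j_s-\sigma\up j_{s_{l-1}}|\Big\|_4 .
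\]
Since $J$ is bilinear in the volatilities, \eqref{BDG} gives $\E D_l^2\le C\norm{K_{I_l}}^2\omega_l^2$. By Lemma \ref{op}, for every $k\le L$,
\[
\limsup_{n\to\infty}a_n^{-2}\,\E\Big(\sum_{l\le k}D_l\Big)^2\le C\sum_{l\le L}(s_l-s_{l-1})\,\omega_l^2 .
\]
The right-hand side tends to zero with the mesh, by bounded convergence, because almost every $s$ is a.s.\ a continuity point of both volatilities.

For a fixed partition, Proposition \ref{core} shows that, jointly in $k$,
\[
a_n^{-1}\sum_{l\le k}c_{s_{l-1}}(Z^n_{s_l}-Z^n_{s_{l-1}})\stable\sqrt\beta\sum_{l\le k}c_{s_{l-1}}(B_{s_l}-B_{s_{l-1}}).
\]
As the mesh tends to zero, these sums converge in $L^2$ to the stochastic integrals. The claim now follows from \eqref{block} and \citet[Theorem 3.2]{Bil}.\qed

\subsection{Proof of Theorem \ref{T1}(iii)}

We may assume that $b\ge2T$. By localisation we may also assume that $|\sigma\up j|\le R$ on $[-b,T]$ and $\int_{-\infty}^{-b}(g_j'(-s)\sigma_s\up j)^2ds\le R$. For locally integrable $p_1,p_2$ vanishing on $(-\infty,0]$, put $\tilde h_i\up j(s)=\int_{(i-1)/n}^{i/n}p_j(v-s)\,dv$ and
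\[
S^n_t(p_1,p_2)=n\sum_{i=1}^{\floor{nt}}\prod_{j=1}^2\int\tilde h_i\up j\sigma\up jdW\up j-\rho\int_0^{t_n}c_s\;n\sum_{i\in\Z}\tilde h_i\up1(s)\tilde h_i\up2(s)\,ds .
\]
This is bilinear in $(p_1,p_2)$. Since $g_j(0+)=0$, we have $S^n(g_1',g_2')=n\tau_{1,n}\tau_{2,n}M^n$, and $n\tau_{1,n}\tau_{2,n}\sim\kappa_1\kappa_2n^{-\delta}$.

Choose $\eta>0$ so that $d_j=\delta_j-\eta>0$ and $d>\frac12$. Suppose that $|p_j(x)|\le\lambda_jx^{d_j-1}$ on $(0,b]$ and $|p_j|\le\lambda_j|g_j'|$ on $(b,\infty)$. Then the functions $x\mapsto\lambda_j^{-1}n^{d_j}\int_{(x-1)/n}^{x/n}p_j$ satisfy \eqref{phi}. As in the proof of Lemma \ref{Lass}(b), they satisfy \eqref{K1}, \eqref{K2} and, with a deterministic bound, \eqref{K3}. The corresponding fluctuation term is $n^dS^n(p_1,p_2)/(\lambda_1\lambda_2)$. Hence Lemma \ref{red} gives
\[
\E\sup_{t\le T}|S^n_t(p_1,p_2)|\le C\lambda_1\lambda_2 .
\]
Let $p_j^\eps=g_j'\one_{(\eps,\infty)}$, with $\eps<b$. We can take $\lambda_j=C$ for $g_j'$ and $p_j^\eps$, and $\lambda_j=C\eps^\eta$ for $g_j'-p_j^\eps$. Therefore
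\begin{equation}\label{trunc}
\sup_n\E\sup_{t\le T}|S^n_t(g_1',g_2')-S^n_t(p_1^\eps,p_2^\eps)|\le C\eps^\eta .
\end{equation}

Now fix $\eps$, and let $P_{n,s}$ be the averaging operator over the cells of the grid $\frac1n\Z-s$. The processes $\dot Y\up{j,\eps}$ are bounded in $L^2(\Omega)$ on $[0,T]$, so their paths lie in $L^2([0,T])$. By the stochastic Fubini theorem,
\[
S^n_t(p_1^\eps,p_2^\eps)=\int_0^{t_n}(P_{n,0}\dot Y\up{1,\eps})(P_{n,0}\dot Y\up{2,\eps})\,dv-\rho\int_0^{t_n}c_s\,\langle P_{n,s}p_1^\eps,P_{n,s}p_2^\eps\rangle\,ds .
\]
For $f\in L^2$ we have $P_{n,s}f\to f$ in $L^2$, uniformly in $s$. So $S^n(p_1^\eps,p_2^\eps)\to\mathcal R^\eps$ uniformly on $[0,T]$, a.s. By \eqref{trunc} and Fatou's lemma, $\E\sup_t|\mathcal R^\eps_t-\mathcal R^{\eps'}_t|\le C(\eps^\eta+\eps'^\eta)$. Thus $\mathcal R$ exists, and \eqref{trunc} shows that $S^n(g_1',g_2')\to\mathcal R$.

For unit volatilities $M^n=Z^n$ lies in the second chaos, and $n^{-\delta}Z^n_t$ is bounded in $L^4$. The convergence then holds in $L^2$, and the limit is non-zero for small $t$ by \eqref{nondeg}.\qed

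\subsection{Proofs of Theorem \ref{T2} and Proposition \ref{models}}

\begin{proof}[Proof of Theorem \ref{T2}]
The second claim follows from the first, \eqref{dec} and Theorem \ref{T1}(i). Since $A^n$ is linear in $c$, we may treat $c'$ and $c''$ separately. As $\bar\Psi_n$ has mean zero,
\[
A^n_t=\frac1{\sqrt n}\sum_{i=1}^{\floor{nt}}\xi_i,\qquad\xi_i=\int_0^1\bar\Psi_n(x)\big(c_{(i-x)/n}-c_{i/n}\big)\,dx .
\]
Here $|\xi_i|$ is at most twice the oscillation of $c$ on $[\frac{i-1}n,\frac in]$. If $c$ has finite $p$-variation with $1\le p<2$, H\"older's inequality gives $\sup_t|A^n_t|=O(n^{1/2-1/p})$ a.s.

Now let $c=c''$. Dominated convergence and the c\`adl\`ag property show that $\eps_n^2:=\frac1n\sum_{i\le nT}\E\xi_i^2\to0$. Put $\xi_{i,0}=\xi_i$ and $\xi_{i,l}=\E[\xi_i\mid\F_{(i-2^{l-1})_+/n}]$ for $l\ge1$. By \eqref{mix}, $\norm{\xi_{i,l}}_2\le C\min(i,2^{l-1})^{-\theta}$. We have the finite decomposition
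\[
\xi_i=\E[\xi_i\mid\F_0]+\sum_{l\ge0}D_{i,l},\qquad D_{i,l}=\xi_{i,l}-\xi_{i,l+1}.
\]
The first term contributes at most $Cn^{-1/2}\sum_{i\le nT}i^{-\theta}\to0$ in $L^2$. Next, $D_{i,l}=0$ if $i\le2^{l-1}$, and so $\norm{D_{i,l}}_2\le\min(\norm{\xi_i}_2,C2^{-l\theta})$ for all $i$. For fixed $l$, the $D_{i,l}$ are martingale differences as $i$ runs through a residue class modulo $2^l$. We apply Doob's inequality in each class and then the Cauchy--Schwarz inequality to obtain
\[
\Big\|\max_{m\le nT}\Big|\frac1{\sqrt n}\sum_{i\le m}D_{i,l}\Big|\Big\|_2\le2\Big(\frac{2^l}n\sum_{i\le nT}\E D_{i,l}^2\Big)^{1/2}\le C2^{l/2}\min(\eps_n,2^{-l\theta}).
\]
Because $\theta>\frac12$, the sum of these bounds over $l$ tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{models}]
(a) An $\alpha$-H\"older path has finite $1/\alpha$-variation. A semimartingale is the sum of a process of finite variation and a local martingale with bounded jumps that starts at zero. After stopping, the latter is a bounded martingale, for which the left-hand side of \eqref{mix} vanishes.

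For the other two cases, note that Minkowski's inequality gives, for $v\le s<t$,
\begin{equation}\label{fore}
\Big(\int_0^v|k(t-u)-k(s-u)|^2du\Big)^{1/2}\le C\int_s^t(w-v)^{H-1}dw\le C\,\frac{t-s}{t-v}.
\end{equation}

(b) The process $X$ is continuous, so we may assume that $F$ has compact support. Then $\E[F(X_t)\mid\F_v]=\Phi(y_v(t),\Sigma(t-v))$, where
\[
y_v(t)=\Lambda_t+\int_0^vk(t-u)\,dW'_u,\qquad\Sigma(x)=\int_0^xk(u)k(u)^\top du,
\]
and $\Phi(y,\Sigma)$ is the mean of $F$ under the Gaussian law $N(y,\Sigma)$. By Gaussian interpolation $\Phi$ is Lipschitz in both arguments. Both $\norm{y_v(t)-y_v(s)}_2$ and $|\Sigma(t-v)-\Sigma(s-v)|$ are at most $C(t-s)/(t-v)$: the first by \eqref{fore}, the second because $|k(x)|^2\le Cx^{2H-1}$. So \eqref{mix} holds with $\theta=1$.

(c) We may assume that the two integrands are bounded, and we take $c'=c_0$. Kolmogorov's criterion gives $\E\sup_t|c''_t|^2<\infty$. The drift part is H\"older continuous of order $H+\frac12$ with a deterministic constant. The forecast of the stochastic integral is controlled by \eqref{fore}. Hence \eqref{mix} holds with $\theta=H+\frac12$.
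\end{proof}

\subsection{The function $\Psi_n$}

\begin{lemma}\label{prof}
Let Assumption \ref{AP} hold.
\begin{enumerate}
\item[(a)] We have $|\Psi_n(x)|+x|\Psi_n'(x)|\le Cx^{\gamma-1}$ on $(0,1)$. Here $\gamma=1+\delta$ if $\delta\le-\frac12$, and $\gamma$ is some number in $(\frac12,1)$ otherwise.
\item[(b)] $\Psi_n$ converges in $L^1(0,1)$ to a function $\Psi$, which is not constant unless $\delta_1=\delta_2=0$.
\item[(c)] If $\delta\le-\frac12$, there are $\kappa>0$ and $x_0\in(0,\frac13)$ such that $\bar\Psi_n(x)\ge\kappa x^\delta$ for $0<x\le3x_0$ and all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $q_j=q_{j,n}$. Up to a factor which converges to $1/(\kappa_1\kappa_2)$, $\Psi_n(x)$ is equal on $(0,1)$ to
\[
2q_1(x)q_2(x)-q_1(x)q_2(1+x)-q_2(x)q_1(1+x)+Q_n(x).
\]
The function $Q_n$ collects $q_1(1+x)q_2(1+x)$ and the terms with $k\ge2$. These terms and their derivatives are bounded by $4e_{1,n}(k-1)e_{2,n}(k-1)$. By \eqref{env}, $Q_n$ and $Q_n'$ are therefore bounded uniformly in $n$. This proves (a) for any $\gamma<1$ with $\gamma-1\le\min(\delta,\delta_1,\delta_2)$. If $\delta\le-\frac12$, both $\delta_j$ are negative, so the first term dominates near $0$, which proves (c).

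The convergence in (b) follows from that of $\phi_{j,n}$ in $L^2$. The limit has the same form with $q_j(x)=x^{\delta_j}$, whence
\[
\kappa_1\kappa_2\Psi'(x)=2\delta x^{\delta-1}-\delta_1x^{\delta_1-1}-\delta_2x^{\delta_2-1}+O(x^{-1/2}).
\]
Suppose, say, that $\delta_1\ne0$. After equal powers are collected, the coefficient of $x^{\delta_1-1}$ is $\delta_1$, $-\delta_1$ or $-2\delta_1$. Since $\delta_1-1<-\frac12$, $\Psi'$ is not identically zero.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

We shall prove that, for each fixed path of $c$ with the stated regularity,
\begin{equation}\label{ces}
\frac1N\sum_{N<n\le2N}\sup_{t\le T}|A^n_t|\to0\qquad\text{as }N\to\infty .
\end{equation}
By bounded convergence, the numbers $\E[1\wedge\sup_t|A^n_t|]$ then tend to zero in the Ces\`aro sense. By the Koopman--von Neumann lemma they tend to zero along a set of density one. Together with \eqref{dec} and Theorem \ref{T1}(i), this gives the theorem.

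\emph{Step 1: an arithmetic inequality.} For $\lambda>\frac12$ and any sequence $D(m)\ge0$,
\begin{equation}\label{gcd}
\sum_{N<n\le2N}\sum_{k\ge1}k^{-\lambda}D(kn)\le C\sqrt N\Big(\sum_{m>N}D(m)^2\Big)^{1/2}.
\end{equation}
Indeed, the left-hand side is $\sum_{m>N}w(m)D(m)$, where $w(m)$ is the sum of $(n/m)^\lambda$ over the divisors $n\in(N,2N]$ of $m$. Writing $n=qa$ and $n'=qa'$ with $q=\gcd(n,n')$, we get
\[
\sum_mw(m)^2=\zeta(2\lambda)\sum_{N<n,n'\le2N}\Big(\frac{\gcd(n,n')^2}{nn'}\Big)^\lambda\le\zeta(2\lambda)\sum_{a,a'\ge1}(aa')^{-\lambda}\frac{2N}{\sqrt{aa'}}\le CN .
\]
Now apply the Cauchy--Schwarz inequality.

\emph{Step 2: Fourier coefficients.} Let $\chi_{n,N}$ be the periodic step function obtained by averaging $\bar\Psi_n$ over the cells of $\frac1N\Z$. By Lemma \ref{prof}(a),
\begin{equation}\label{step}
\int_0^1|\bar\Psi_n-\chi_{n,N}|\,dx\le CN^{-\gamma},
\end{equation}
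and the total variation of $\chi_{n,N}$ over a period is at most $CN^{1-\gamma}$. So its Fourier coefficients satisfy $|\hat\chi_{n,N}(k)|\le CN^{1-\gamma}/|k|$. The choice $N=|k|$ shows that $|\hat\Psi_n(k)|\le C|k|^{-\gamma}$ for $k\neq0$. Using \eqref{step} once more, we get for every $N$ and $k\ne0$
\begin{equation}\label{chi}
|\hat\chi_{n,N}(k)|\le C|k|^{-\gamma}\min\big(1,(N/|k|)^{1-\gamma}\big).
\end{equation}

\emph{Step 3: the case $\delta>-\frac12$.} Here $\gamma>\frac12$, so the Fourier series of $\bar\Psi_n$ converges in $L^2$. With $c^*$ as in Theorem \ref{CH},
\[
\sup_{t\le T}|A^n_t|\le C\sqrt n\sum_{k\ge1}k^{-\gamma}c^*(kn).
\]
By \eqref{gcd}, the average in \eqref{ces} is at most $C(\sum_{m>N}c^*(m)^2)^{1/2}$. This tends to zero by \eqref{dCH}.

\emph{Step 4: the case $\delta\le-\frac12$.} We may take $\alpha<\frac12$. Fix $\alpha'\in(\alpha_*,\alpha)$, so that $\gamma+2\alpha'>\frac12$ and $\alpha'\le1-\gamma$. Let $f$ be the piecewise linear interpolant of $c$ with mesh $1/L$. Then $|c-f|\le CL^{-\alpha}$ and $|f'|\le CL^{1-\alpha}$. Integration by parts gives $f^*(m)\le C(1+(f')^*(m))/m$. Applying \eqref{dCH} to $c-f$ and to $f'$, we obtain $\sum_{m\ge L}c^*(m)^2\le CL^{-2\alpha}$ for all $L$. Hence $D(m)=m^{\alpha'}c^*(m)$ is square summable.

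Let $N<n\le2N$. The function $s\mapsto(\bar\Psi_n-\chi_{n,N})(-ns)$ has integral zero over each cell of $\frac1{nN}\Z$. By \eqref{step} and the H\"older property, its contribution to $A^n_t$ is at most
\[
C\sqrt n\,N^{-\gamma}(nN)^{-\alpha}\le CN^{1/2-\gamma-2\alpha}\to0 .
\]
By \eqref{chi}, $|\hat\chi_{n,N}(k)|\le CN^{\alpha'}|k|^{-\gamma-\alpha'}$. The contribution of $\chi_{n,N}$ is therefore at most $C\sqrt n\sum_{k\ge1}k^{-\gamma-2\alpha'}D(kn)$, and \eqref{ces} follows from \eqref{gcd}.\qed

\subsection{Proof of Theorem \ref{T4}}

We construct a bounded deterministic function $c\ge1$ and set $\sigma\up1=\sigma\up2=\sqrt c$, which has the same H\"older regularity. Then $A^n_1$ is deterministic, and $M^n_1/\sqrt n$ has a centred Gaussian limit. By \eqref{dec}, \eqref{CLT} fails along any set on which $A^n_1$ does not tend to zero. In both parts we choose $c$ with the help of independent uniform signs $\eps_n\in\{-1,1\}$, and $\mathbf P$ denotes their law. The constant $c_0$ is taken large enough to ensure $c\ge1$.

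\emph{Part (i).} By Lemma \ref{prof}(b) there is a real trigonometric polynomial $p$ of period $1$ with $\int_0^1p\bar\Psi_n\to1$. The lacunary series
\[
c_s=c_0+\sum_{l\ge1}\eps_l2^{-l/2}p(-2^ls)
\]
is H\"older continuous of order $\frac12$ for every choice of signs. For $n=2^l$, changing $\eps_l$ from $-1$ to $1$ changes $A^n_1$ by $2\int_0^1p\bar\Psi_n$. So $\mathbf P(|A^n_1|\ge\frac12)\ge\frac12$ for large $l$. By Fatou's lemma, some choice of signs gives $|A^n_1|\ge\frac12$ for infinitely many $n$.

\emph{Part (ii).} Below, $\kappa$ denotes positive constants that do not depend on $N$ or $n$. For large $N$, with $x_0$ from Lemma \ref{prof}(c), put
\begin{align*}
u(x)&=\one_{[1/N,\,2/N]}(x),&\lambda_N&=N^{-2\alpha_*}&&\text{if }\delta<-\tfrac12,\\
u(x)&=(xN\log N)^{-1/2}\one_{[1/N,\,x_0]}(x),&\lambda_N&=(\log N)^{-1/2}&&\text{if }\delta=-\tfrac12 .
\end{align*}
In both cases $0\le u\le1$ and
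\begin{equation}\label{mass}
\lambda_N\sqrt N\int u(x)x^\delta dx\ge\kappa .
\end{equation}
For $N<n\le2N$ let $u_n(v)=\sum_au(a-nv)$, where $a$ runs through the integers in $[1,n]$ that are coprime to $n$. The summands have disjoint supports, so $0\le u_n\le1$. We claim that
\begin{equation}\label{farey}
\sum_{N<n\le2N}u_n(v)^2\le C\qquad\text{for all }v .
\end{equation}
The fractions $a/n$ that occur are distinct, and hence at least $1/(4N^2)$ apart. If $\delta<-\frac12$, only those with $0<a/n-v\le2/N^2$ contribute, and their number is bounded. If $\delta=-\frac12$, only those with $1/(2N^2)\le a/n-v\le1/N$ contribute. Each of them contributes at most $(N^2\log N)^{-1}(a/n-v)^{-1}$, so the total is at most $4(\log N)^{-1}\sum_{j\le4N}1/j$. This proves \eqref{farey}.

Now define
\[
S_N=\sum_{N<n\le2N}\eps_nu_n,\qquad c^N_s=N^2\int_0^{N^{-2}}\arctan S_N(s+w)\,dw,\qquad c=c_0+\sum_{l\ge l_0}\lambda_{N_l}c^{N_l},
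\]
where $N_l=2^{l^4}$ and $l_0$ is large. The function $c^N$ is bounded by $2$ and has Lipschitz constant at most $4N^2$. As $\sum_l\lambda_{N_l}<\infty$, $c$ is bounded and continuous. If $\alpha_*>0$, then
\[
|c_t-c_s|\le C\sum_lN_l^{-2\alpha_*}\min(1,N_l^2|t-s|)\le C|t-s|^{\alpha_*}.
\]

Fix $N=N_l$ and $n\in(N,2N]$, and let $S=S_N-\eps_nu_n$. Changing $\eps_n$ from $-1$ to $1$ changes $A^n_1$ by
\[
D_n=\lambda_N\sqrt n\,N^2\int_0^{N^{-2}}\!\!\int\big(\arctan(S+u_n)-\arctan(S-u_n)\big)(v)\,\bar\Psi_n(-nv+nw)\,dv\,dw .
\]
The integrand vanishes unless $v=(a-x)/n$ with $x=x(v)\in[1/N,x_0]$ and $1\le a\le n$. In that case $x\le x+nw\le3x$. This shows that $v-w\in(0,1)$, as the formula for $D_n$ requires, and that $\bar\Psi_n(-nv+nw)\ge\kappa x^\delta$ by Lemma \ref{prof}(c).

By \eqref{farey} and Chebyshev's inequality there is a constant $R$ with $\mathbf P(|S(v)|>R)\le\frac14$ for every $v$. Where $|S|\le R$, the difference of the arctangents is at least $\kappa u_n$, and elsewhere it is non-negative. Hence
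\[
D_n\ge\kappa\lambda_N\sqrt N\int u_n(v)x(v)^\delta\,\one_{\{|S(v)|\le R\}}\,dv .
\]
Without the indicator, this integral equals $\nu_n\int u(x)x^\delta dx$, where $\nu_n$ is the proportion of integers in $[1,n]$ coprime to $n$. By Markov's inequality, the indicator removes at most half of this amount with probability at least $\frac12$. In view of \eqref{mass}, there is $\kappa_0>0$ such that $\mathbf P(D_n\ge2\kappa_0)\ge\frac12$ whenever $\nu_n\ge\frac14$. Since $D_n$ does not depend on $\eps_n$, we conclude that $\mathbf P(|A^n_1|\ge\kappa_0)\ge\frac14$ for such $n$.

The mean value of $\nu_n$ is $6/\pi^2$. So for large $N$ at least $N/3$ of the integers in $(N,2N]$ have $\nu_n\ge\frac14$. The expected proportion of $n\in(N_l,2N_l]$ with $|A^n_1|\ge\kappa_0$ is thus at least $\frac1{12}$. By Fatou's lemma, there is a choice of signs for which $\{n:|A^n_1|\ge\kappa_0\}$ has positive upper density. This set meets every set of density one infinitely often.\qed

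\end{document}
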